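\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\G{\mathbb G}
\newcommand\kk{\Bbbk}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\git{/\!\!/}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Sym{\operatorname{Sym}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newenvironment{rmk}{\par\medskip\noindent\textbf{Remark}.}{\par\medskip}
\newenvironment{exa}{\par\medskip\noindent\textbf{Example}.}{\par\medskip}

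\title{Bott vanishing and moduli of point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bott vanishing is a strong form of Kodaira vanishing which holds on toric varieties but fails on most Fano varieties. Totaro proved it for the quintic del Pezzo surface, and Torres extended this to the moduli spaces of stable weighted points on $\PP^1$. In this paper we prove it for the moduli spaces of $n$ weighted points in a projective space of any dimension, for all generic weights, in characteristic $0$ and in characteristic $p\geq n-1$. We also show that it can fail for these spaces in every odd characteristic. As an application, the dimensions of the spaces of twisted differential forms are computed by Hall--Littlewood polynomials.
\end{abstract}
\maketitle

\section{Introduction}
The $n$-subspace quiver has sources $v_1,\dots,v_n$, each joined by one arrow to a single sink $v_0$:
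\[
\xymatrix{v_1\ar[drr] & v_2\ar[dr] & \cdots & v_{n-1}\ar[dl] & v_n\ar[dll]\\ & & v_0 & &}
\]
We work over an algebraically closed field $\kk$, with dimension $1$ at the sources and dimension $r$ at the sink, where $0<r<n$. A representation is then an $n$-tuple of vectors in $\kk^r$. Positive weights $b=(b_1,\dots,b_n)$ determine a stability condition, whose moduli space is the classical space of weighted point configurations
\[
\cM_{r,n}(b)=(\PP^{r-1})^n\git_b\PGL_r .
\]
We call $b$ \emph{generic} if semistable configurations exist and are all stable. In this case $\cM_{r,n}(b)$ is a smooth projective variety of dimension $(r-1)(n-r-1)$.

A smooth projective variety $Y$ satisfies \emph{Bott vanishing} if
\begin{equation}\label{bott}
H^i(Y,\Omega^j_Y\otimes L)=0\quad\text{for all } i>0,\ j\geq0
\end{equation}
and all ample line bundles $L$. This holds for projective space by Bott's theorem, and more generally for toric varieties, but it fails already for $\Gr(2,4)$ (see Buch, Thomsen, Lauritzen and Mehta \cite{btlm}). It is a necessary condition for liftability of the Frobenius morphism \cite{btlm} and, by Kawakami and Totaro \cite{kt}, for the existence of a polarized endomorphism in characteristic $0$.

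Achinger, Witaszek and Zdanowicz \cite{awz} asked whether a rationally connected variety satisfying Bott vanishing must be toric. Totaro \cite{totSurf} showed that the quintic del Pezzo surface, which is $\cM_{2,5}(2,2,2,2,2)$, is a counterexample. He later classified the Fano threefolds with this property \cite{totThree}. Torres \cite{torres} obtained examples in all dimensions by proving Bott vanishing for $\cM_{2,n}(b)$, for generic $b$ in characteristic $0$. Gale duality gives the case $r=n-2$ as well. As far as we know the question has remained open for $3\leq r\leq n-3$, starting with six points in the plane.

We answer it for all $r$ and $n$. Theorem \ref{mainThm} below says that
\begin{quote}
\emph{for every generic $b$, the variety $\cM_{r,n}(b)$ satisfies Bott vanishing, provided that the characteristic is $0$ or at least $n-1$.}
\end{quote}
Some hypothesis on the characteristic is necessary. If $r$ and $n$ are coprime then equal weights are generic and give a Fano variety. We show in Theorem \ref{smallChar} that
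\begin{quote}
\emph{this Fano variety does not satisfy Bott vanishing in characteristic $p$ when $3\leq p\leq r$ and $n\geq r+2p-1$.}
\end{quote}

The idea of attacking \eqref{bott} with the quantization theorem of Teleman \cite{tel} is due to Torres, who applied it to the action of $\PGL_2$ on $(\PP^1)^n$ and also recovered the toric case. We apply it on the other side of the Gelfand--MacPherson correspondence \cite{gm}, where $\cM_{r,n}(b)$ is the quotient of a Grassmannian by a torus. For a torus quotient, \eqref{bott} turns out to be equivalent to the vanishing of a single weight space in the higher cohomology upstairs. This may not look promising, since Grassmannians do not satisfy Bott vanishing. However, in characteristic $0$ they fail it only for line bundles $\cO(k)$ with $k<n$, and the pigeonhole principle shows that exactly these line bundles have no generic linearization.

The paper is organized as follows. Sections \ref{preTorus} and \ref{preQuant} deal with general torus quotients, and include a proof of the case of the quantization theorem that we need, valid in any characteristic. Sections \ref{preGM} and \ref{preAmple} show that every ample line bundle on $\cM_{r,n}(b)$ comes from some $\cO(k)$ with $k\geq n$. Section \ref{preGrass} treats these line bundles on the Grassmannian. The theorems are proved in section \ref{main}, and in section \ref{hl} we compute the groups $H^0(Y,\Omega^j_Y\otimes L)$.

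\section{Preliminary notions and results}\label{prelim}

\subsection{Torus quotients}\label{preTorus}
Let $T$ be a torus acting on a smooth irreducible projective variety $X$, and let $\cL$ be an ample $T$-linearized line bundle. Choose $m>0$ such that $\cL^m$ is very ample, and a basis of $H^0(X,\cL^m)$ consisting of weight vectors. For $x\in X$ let $P(x)$ be the convex hull of the weights of those basis elements which do not vanish at $x$. By the Hilbert--Mumford criterion, $x$ is semistable if and only if $0\in P(x)$.

We say that $\cL$ is \emph{admissible} if the semistable locus $X^{ss}$ is nonempty and all its points have trivial scheme-theoretic stabilizer. Then the quotient map
\[
\pi\colon X^{ss}\to Y=X\git_{\cL}T
\]
is a principal $T$-bundle over a smooth projective variety. An equivariant vector bundle $\cF$ on $X^{ss}$ descends to a vector bundle $\cF_Y$ on $Y$. Since $\pi$ is affine and taking $T$-invariants is exact, we have
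\begin{equation}\label{descend}
H^i(X^{ss},\cF)^T=H^i(Y,\cF_Y).
\end{equation}
The descent $L$ of $\cL$ is ample. We write $\cE$ for the descent of $\Omega^1_X$. The relative cotangent sequence of $\pi$ descends to
\begin{equation}\label{euler}
0\to\Omega^1_Y\to\cE\to\cO_Y^{\oplus\dim T}\to0 .
\end{equation}
In particular $\omega_X$, with its natural linearization, descends to $\omega_Y$.

\subsection{The quantization theorem}\label{preQuant}
In characteristic $0$ the next result is a special case of the work of Teleman \cite{tel}. The proof follows his method, which is based on Kirwan's stratification of the unstable locus \cite{kir}.

\begin{lem}\label{quant}
For all $i$ and $j$, restriction is an isomorphism
\[
H^i(X,\Omega^j_X\otimes\cL)^T\cong H^i(X^{ss},\Omega^j_X\otimes\cL)^T .
\]
\end{lem}
\begin{proof}
Fix a rational inner product on the space of characters of $T$, and let $\beta(x)$ be the point of $P(x)$ nearest to the origin. The function $\beta(x)$ takes finitely many values, all rational. Put $S_\beta=\{x:\beta(x)=\beta\}$, so that $S_0=X^{ss}$. If $x$ lies in the closure of $S_\beta$, then $P(x)$ is contained in the half-space $(\chi,\beta)\geq|\beta|^2$, so either $\beta(x)=\beta$ or $|\beta(x)|>|\beta|$. Hence we can pass from $X$ to $X^{ss}$ by removing the connected components of the $S_\beta$ with $\beta\neq0$ one at a time, in order of decreasing $|\beta|$. Each component $S$ is closed in the open set $U$ from which it is removed. By the long exact sequence of local cohomology, it suffices to prove
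\begin{equation}\label{local}
H^*_S(U,\Omega^j_X\otimes\cL)^T=0 .
\end{equation}

Let $\lambda$ be a one-parameter subgroup of $T$ with $\langle\chi,\lambda\rangle=-c(\chi,\beta)$ for some $c>0$. It multiplies a homogeneous coordinate of weight $\chi$ by $t^{c(\chi,\beta)}$. So passing from $x$ to $q(x)=\lim_{t\to0}\lambda(t)x$ retains exactly those nonzero coordinates for which $(\chi,\beta)$ is smallest. It follows that $Z_\beta=S_\beta\cap X^\lambda$ is open in the fixed locus $X^\lambda$, that $S_\beta=q^{-1}(Z_\beta)$, and that $q\colon S_\beta\to Z_\beta$ is given by a linear projection. Moreover $\lambda$ acts on $\cL|_{Z_\beta}$ with weight $-c|\beta|^2/m<0$.

Put $Z=S\cap Z_\beta$. By the theorem of Bia\l ynicki-Birula \cite{bb}, $S$ is smooth and $q\colon S\to Z$ is a bundle of affine spaces, on whose fibres $\lambda$ acts with positive weights. The normal bundle $N$ of $S$ restricts on $Z$ to the part of $T_X|_Z$ of negative weight.

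The only nonzero local cohomology sheaf of $\Omega^j_X\otimes\cL$ along $S$ lies in degree $\operatorname{rank}N$. Its filtration by order of pole is increasing, exhaustive and equivariant, with quotients
\[
\cG_l=(\Omega^j_X\otimes\cL)|_S\otimes\det N\otimes(\Sym^lN^*)^*,\qquad l\geq0 .
\]
The part of $\Omega^1_X|_Z$ of positive weight is $N^*|_Z$. Therefore all weights of $(\Omega^j_X\otimes\det N)|_Z$ are nonpositive, and all weights of $\cG_l|_Z$ are negative.

Let $Z'\subset Z$ be an affine open set. The ring $A=\cO(q^{-1}Z')$ is graded by $\lambda$ in nonpositive degrees, and $A/A_{<0}=\cO(Z')$. The graded $A$-module $\Gamma=H^0(q^{-1}Z',\cG_l)$ is finitely generated, so it has a highest degree. Its component of that degree injects into $\Gamma/A_{<0}\Gamma=H^0(Z',\cG_l|_Z)$. Hence all weights of $\Gamma$ are negative. Using a \v Cech complex we see that $H^*(S,\cG_l)$ has no $\lambda$-invariants. Cohomology commutes with direct limits, so \eqref{local} follows.
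\end{proof}

\subsection{The Gelfand--MacPherson correspondence}\label{preGM}
Let $M$ be the space of $r\times n$ matrices and $M^\circ$ the open subset of matrices of rank $r$. Then $\Gr=M^\circ/\GL_r$ is the Grassmannian of $r$-dimensional quotients of $\kk^n$. It carries the tautological sequence
\[
0\to\cS\to\kk^n\otimes\cO\to\cQ\to0,
\]
and $\Omega^1_{\Gr}=\cS\otimes\cQ^*$, $\cO(1)=\det\cQ$. The group $\G_m^n$ acts on these bundles. For an $r$-element subset $B\subset\{1,\dots,n\}$, the Pl\"ucker coordinate $p_B$ has weight $e_B=\sum_{i\in B}e_i$.

From now on a \emph{weight of level $k$} is a vector $b\in\Z^n$ with $\sum b_i=rk$, where $k$ is an integer. The weights of the Introduction can always be rescaled to this form. We write $b_I=\sum_{i\in I}b_i$. Twisting $\cO(k)$ by the character $-b$ gives a line bundle $\cL_b$ which is linearized for $T=\G_m^n/\G_m$. For instance
\begin{equation}\label{antican}
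\omega_{\Gr}^{-1}=\cL_{(r,\dots,r)},\quad\text{of level }n .
\end{equation}
The quotient of $M$ by $\GL_r\times\G_m^n$ can be taken in two steps, in either order. For positive $b$ this gives the Gelfand--MacPherson isomorphism (\cite{gm}, see also \cite{kap})
\begin{equation}\label{GM}
\cM_{r,n}(b)\cong\Gr\git_{\cL_b}T,
\end{equation}
and the notions of stability and semistability on the two sides correspond. So we call a weight $b$ of positive level generic if $\cL_b$ has semistable points and they are all stable.

For $x\in\Gr$ let $\Delta(x)$ be the convex hull of the $e_B$ with $p_B(x)\neq0$. If $k>0$, then $x$ is semistable for $\cL_b$ if and only if $b/k\in\Delta(x)$. For general $x$ the polytope $\Delta(x)$ is the hypersimplex $\{u\in[0,1]^n:\sum u_i=r\}$.

\begin{lem}\label{pigeon}
A weight $b$ of level $k>0$ is generic if and only if $0<b_i<k$ for all $i$ and $k\nmid b_I$ for all nonempty proper subsets $I$. In this case $\cL_b$ is admissible and $k\geq n$.
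\end{lem}
\begin{proof}
Semistable points exist if and only if $0\leq b_i\leq k$ for all $i$, which we now assume. They are all stable if and only if none of them has a stabilizer of positive dimension.

A point $x$ has such a stabilizer if and only if it is the direct sum of a quotient of $\kk^I$ and a quotient of $\kk^{I^c}$, for some nonempty proper $I$. If the two quotients have dimensions $s$ and $r-s$, then $\Delta(x)$ is contained in the product of the two corresponding hypersimplices, with equality for general $x$ of this form. This product contains $b/k$ exactly when $b_I=sk$. This proves the criterion, since the strict inequalities are the case $|I|=1$.

On the chart $p_B\neq0$ the torus acts linearly, with weights of the form $e_j-e_i$. If a set of such vectors spans the character lattice of $T$ rationally, then it forms a connected graph on $\{1,\dots,n\}$, so it spans the lattice integrally. Thus finite stabilizers are trivial, and $\cL_b$ is admissible when $b$ is generic.

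Finally, for generic $b$ the $n$ integers $0,\ b_1,\ b_1+b_2,\ \dots,\ b_1+\dots+b_{n-1}$ are distinct modulo $k$. Hence $k\geq n$.
\end{proof}

\subsection{Ample line bundles}\label{preAmple}
The unstable locus may contain divisors, so a line bundle on the quotient can have many lifts to $\Gr$. We need to know that a generic lift exists.

\begin{lem}\label{lift}
Let $a$ be a generic weight, with semistable locus $U\subset\Gr$, and suppose that $Y=U/T$ has positive dimension. Then every ample line bundle $L$ on $Y$ is the descent of $\cL_b$, for some generic weight $b$ whose semistable locus is also $U$.
\end{lem}
\begin{proof}
The restriction $\Pic\Gr\to\Pic U$ is surjective, and two linearizations of a line bundle on $U$ differ by a character. So $\pi^*L\cong\cL_{b'}|_U$ for some weight $b'$.

Let $f$ be the product of those Pl\"ucker coordinates which vanish nowhere on $U$. A point at which no Pl\"ucker coordinate vanishes lies in $U$, and each divisor $\{p_B=0\}$ is irreducible. Hence the complement of $U$ in $\{f\neq0\}$ has codimension at least $2$. Also $f$ is an invariant section of $\cL_c$ for some weight $c$, and it trivializes $\cL_c$ on $U$. So $\cL_b$ descends to $L$ whenever $b=b'+Nc$ with $N\in\Z$.

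Choose sections $\sigma_1,\dots,\sigma_l$ of a positive power $L^m$ with no common zero. Their pullbacks extend over $\{f\neq0\}$ by normality. For $N\gg0$ the products $s_i=f^{mN}\pi^*\sigma_i$ extend to invariant sections of $\cL_b^m$ on $\Gr$ which are divisible by $f$. They are not all proportional, because $\dim Y>0$. So $b$ has positive level.

The set $U\cap\{s_i\neq0\}=\pi^{-1}\{\sigma_i\neq0\}$ is affine. Its complement in $\{s_i\neq0\}$ has codimension at least $2$, and is therefore empty. Thus $U=\bigcup_i\{s_i\neq0\}$. This shows that $U$ consists of semistable points for $\cL_b$, and that it is the full preimage of an open subset of $\Gr\git_{\cL_b}T$. That open subset is $U/T=Y$. Since $Y$ is complete and $\Gr\git_{\cL_b}T$ is irreducible, the two coincide. So $U$ is the whole semistable locus of $\cL_b$, and $b$ is generic.
\end{proof}

\subsection{Twisted forms on Grassmannians}\label{preGrass}
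In characteristic $0$ the groups $H^i(\Gr,\Omega^j(k))$ were determined by Snow \cite{snow}, and the following lemma is contained in his results.

\begin{lem}\label{grass}
Suppose that $\kk$ has characteristic $0$ or $p\geq n-1$. If $k\geq n$, then $H^i(\Gr,\Omega^j(k))=0$ for all $i>0$ and $j\geq0$.
\end{lem}
\begin{proof}
The bundle $\Omega^j(k)=\Lambda^j(\cS\otimes\cQ^*)\otimes(\det\cQ)^k$ is associated with a representation of $\GL_r\times\GL_{n-r}$. The weights $(\alpha_1,\dots,\alpha_r;\gamma_1,\dots,\gamma_{n-r})$ of this representation satisfy
\begin{equation}\label{range}
k-(n-r)\leq\alpha_i\leq k,\qquad 0\leq\gamma_i\leq r .
\end{equation}
Let $(\alpha;\gamma)$ be the highest weight of a composition factor. By \eqref{range},
\[
\alpha_1-\alpha_r+(r-1)\leq n-1,\qquad\gamma_1-\gamma_{n-r}+(n-r-1)\leq n-1 .
\]
So in characteristic $p\geq n-1$ this weight lies in the closure of the fundamental alcove for $\GL_r\times\GL_{n-r}$. Then, as in characteristic $0$, the simple module coincides with the induced module (\cite{jan} II.5.6).

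The corresponding bundle on $\Gr$ is therefore the direct image of the line bundle of weight $(\alpha,\gamma)$ on the variety of complete flags in $\kk^n$. This weight is dominant for $\GL_n$, because
\[
\alpha_r\geq k-(n-r)\geq r\geq\gamma_1 .
\]
Kempf's theorem (\cite{jan} II.4.5) says that dominant line bundles on flag varieties have no higher cohomology. Applying it to the flag variety and to its fibres over $\Gr$, we find that the direct image has no higher cohomology either. As $\Omega^j(k)$ is filtered by such bundles, the lemma follows.
\end{proof}

\section{Main results}\label{main}
We say that a pair $(Y,L)$ \emph{satisfies Bott vanishing} if \eqref{bott} holds for the given line bundle $L$. We start by removing the trivial quotient in \eqref{euler}. The argument is the one familiar from the Euler sequence on projective space.

\begin{lem}\label{remove}
Let $0\to F\to E\to\cO_Y^{\oplus m}\to0$ be an exact sequence of vector bundles on a variety $Y$, and let $L$ be a line bundle. Then $H^i(Y,\Lambda^jE\otimes L)=0$ for all $i>0$, $j\geq0$ if and only if $H^i(Y,\Lambda^jF\otimes L)=0$ for all $i>0$, $j\geq0$.
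\end{lem}
\begin{proof}
By induction we can take $m=1$. Then there are exact sequences
\[
0\to\Lambda^{j+1}F\otimes L\to\Lambda^{j+1}E\otimes L\to\Lambda^jF\otimes L\to0 ,
\]
so vanishing for $F$ implies vanishing for $E$. Conversely, vanishing for $E$ gives isomorphisms
\[
H^i(Y,\Lambda^jF\otimes L)\cong H^{i+1}(Y,\Lambda^{j+1}F\otimes L)\cong H^{i+2}(Y,\Lambda^{j+2}F\otimes L)\cong\cdots
\]
for $i>0$, and these groups are eventually zero.
\end{proof}

\begin{thm}\label{descent}
Let $T$ be a torus acting on a smooth irreducible projective variety $X$, in any characteristic. Let $\cL$ be an admissible line bundle, with quotient $(Y,L)$. Then $(Y,L)$ satisfies Bott vanishing if and only if
\[
H^i(X,\Omega^j_X\otimes\cL)^T=0\quad\text{for all } i>0,\ j\geq0 .
\]
\end{thm}
\begin{proof}
Lemma \ref{quant} and \eqref{descend} give
\begin{equation}\label{updown}
H^i(X,\Omega^j_X\otimes\cL)^T\cong H^i(Y,\Lambda^j\cE\otimes L).
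\end{equation}
Now apply Lemma \ref{remove} to the sequence \eqref{euler}.
\end{proof}

\begin{thm}\label{mainThm}
Let $0<r<n$ and let $a$ be a generic weight. Suppose that $\kk$ has characteristic $0$ or $p\geq n-1$. Then $\cM_{r,n}(a)$ satisfies Bott vanishing.
\end{thm}
\begin{proof}
We can assume that $Y=\cM_{r,n}(a)$ has positive dimension. Let $L$ be ample on $Y$. By \eqref{GM} and Lemma \ref{lift}, the pair $(Y,L)$ is the quotient of $(\Gr,\cL_b)$ for a generic weight $b$. By Lemma \ref{pigeon}, $\cL_b$ is admissible and has level $k\geq n$. By Lemma \ref{grass}, the bundles $\Omega^j_{\Gr}\otimes\cL_b$ have no higher cohomology. The result follows from Theorem \ref{descent}.
\end{proof}

\begin{rmk}
Let us compare these varieties with the known examples. Suppose that $2\leq r\leq n-2$, and that the generic weight $b$ satisfies $b_B<(r-1)k$ for all $r$-element subsets $B$. This holds for equal weights when $r$ and $n$ are coprime. The polytope of a general point of $\{p_B=0\}$ is the part of the hypersimplex where $\sum_{i\in B}u_i\leq r-1$, so there are no unstable divisors. Hence $Y=\cM_{r,n}(b)$ has Picard number $n$, and its Cox ring is the homogeneous coordinate ring of $\Gr$.

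The spectrum of this ring has exactly one singular point. So $Y$ is neither toric \cite{cox} nor a nontrivial product. A quotient with $r=2$ either has dimension three less than its Picard number, or has an unstable divisor, in which case it is a torus quotient of an affine chart and is toric. For $3\leq r\leq n-3$ we have $\dim Y>n-3$, so $Y$ is not among the varieties of \cite{torres}.
\end{rmk}

For the anticanonical bundle the level is automatically large enough, and so we can allow any torus.

\begin{cor}\label{polyvector}
In characteristic $0$, let $T$ be a torus acting on a product of Grassmannians $X$. Suppose that $\omega_X^{-1}$, with its natural linearization, is admissible. Then the quotient $Y$ is Fano, and $H^i(Y,\Lambda^mT_Y)=0$ for all $i>0$, $m\geq0$. In particular its Hochschild cohomology is
\[
HH^m(Y)\cong H^0(Y,\Lambda^mT_Y).
\]
\end{cor}
\begin{proof}
By \eqref{antican}, Lemma \ref{grass} and the K\"unneth formula, the bundles $\Omega^j_X\otimes\omega_X^{-1}$ have no higher cohomology. So $(Y,\omega_Y^{-1})$ satisfies Bott vanishing by Theorem \ref{descent}. Now use $\Lambda^mT_Y\cong\Omega_Y^{\dim Y-m}\otimes\omega_Y^{-1}$ and the Hochschild--Kostant--Rosenberg decomposition.
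\end{proof}

This applies to $\cM_{r,n}(r,\dots,r)$ for coprime $r$ and $n$. For $m=1$, the vanishing was proved for a large class of quiver moduli spaces by Belmans, Brecan, Franzen, Petrella and Reineke \cite{bbfpr}.

\begin{exa}
Theorem \ref{mainThm} does not extend to configurations of points together with one line in $\PP^3$. Work in characteristic $0$ and give the line a very small weight. The moduli space is then the $\Gr(2,4)$-bundle $\rho\colon Y'\to Y=\cM_{4,n}(b)$ associated with the descent of a twist of $\cQ$. By Bott's theorem, $\Omega^j(2)$ has no higher cohomology on $\Gr(2,4)$ for $j\leq2$, whereas $H^1(\Gr(2,4),\Omega^3(2))$ is one-dimensional. Filtering $\Omega^3_{Y'}$ by the degree along the base, we see that $R^1\rho_*\Omega^3_{Y'}(2)$ is a line bundle. If $A$ is sufficiently ample on $Y$, then $\cO(2)\otimes\rho^*A$ is ample and
\[
H^1(Y',\Omega^3_{Y'}(2)\otimes\rho^*A)=H^0(Y,R^1\rho_*\Omega^3_{Y'}(2)\otimes A)\neq0 .
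\]
\end{exa}

We turn to small characteristic, where we use the other implication in Theorem \ref{descent}. Let $W=\kk^r$, with $r\geq p=\operatorname{char}\kk$. Write $W^{(1)}$ for the Frobenius twist of $W$ and $D^a$ for the $a$-th divided power. We need three known facts about the rational cohomology of $\GL_r$.
\begin{enumerate}
\item[(a)] A tensor product of exterior and symmetric powers of $W$ and $W^*$ has a good filtration, and so has no higher cohomology (\cite{jan} II.4.13 and II.4.21).
\item[(b)] $\Ext^{2p-2}_{\GL_r}(W^{(1)},W^{(1)})\neq0$ (Friedlander and Suslin \cite{fs}, Corollary 3.13 and Theorem 4.5).
\item[(c)] If $A$ and $B$ are homogeneous polynomial representations of degree $p$, then $\Ext^i_{\GL_r}(A,B)=0$ for $i>2p-2$ (Totaro \cite{totGL}).
\end{enumerate}

\begin{thm}\label{smallChar}
Suppose that $\kk$ has characteristic $p$, where $3\leq p\leq r$. Let $n\geq r+2p-1$ be coprime to $r$. Then $Y=\cM_{r,n}(r,\dots,r)$ is a smooth Fano variety, and $(Y,\omega_Y^{-1})$ does not satisfy Bott vanishing.
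\end{thm}
\begin{proof}
The weight $(r,\dots,r)$ is generic by Lemma \ref{pigeon}, and $Y$ is Fano by \eqref{antican}. We have $\Lambda^pT_{\Gr}=\Omega^{r(n-r)-p}_{\Gr}\otimes\omega_{\Gr}^{-1}$ and $p-2>0$. So by Theorem \ref{descent} it is enough to show that
\begin{equation}\label{nonzero}
H^{p-2}(\Gr,\Lambda^pT_{\Gr})^T\neq0 .
\end{equation}
The sequence $0\to\cQ^*\otimes\cQ\to(\kk^n)^*\otimes\cQ\to T_{\Gr}\to0$ gives an equivariant Koszul resolution
\begin{equation}\label{koszul}
0\to C_p\to\dots\to C_0\to\Lambda^pT_{\Gr}\to0,
\end{equation}
where $C_a=D^a(\cQ^*\otimes\cQ)\otimes\Lambda^{p-a}((\kk^n)^*\otimes\cQ)$.

The complement of $M^\circ$ in $M$ has codimension $n-r+1$. Hence $H^0(M^\circ,\cO)=\kk[M]$, and $H^i(M^\circ,\cO)=0$ for $0<i<n-r$. Let $\mathcal V$ be the bundle on $\Gr$ associated with a representation $V$ of $\GL_r$. Since $2p-2<n-r$, the spectral sequence of the torsor $M^\circ\to\Gr$ gives
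\begin{equation}\label{stableRange}
H^i(\Gr,\mathcal V)=H^i(\GL_r,V\otimes\kk[M])\qquad\text{for } i\leq2p-2 .
\end{equation}

For $a<p$ the module $D^a(W^*\otimes W)$ is a direct summand of $(W^*\otimes W)^{\otimes a}$. So (a) and \eqref{stableRange} show that $H^i(\Gr,C_a)=0$ for $a<p$ and $0<i\leq2p-2$. Splitting \eqref{koszul} into short exact sequences, we find
\[
H^{p-2}(\Gr,\Lambda^pT_{\Gr})\cong H^{2p-2}(\Gr,C_p)\cong H^{2p-2}(\GL_r,D^p(W^*\otimes W)\otimes\kk[M]).
\]
The centre of $\GL_r$ acts trivially on $D^p(W^*\otimes W)$, so only the constants in $\kk[M]$ contribute. The last group is therefore $H^{2p-2}(\GL_r,D^p(W^*\otimes W))$, and $T$ acts on it trivially.

It remains to see that this group is nonzero. Dualizing the inclusion of $p$-th powers into a $p$-th symmetric power gives an exact sequence
\[
0\to K\to D^p(W^*\otimes W)\to(W^{(1)})^*\otimes W^{(1)}\to0 .
\]
It is equivariant for $\GL_r\times\GL_r$, acting separately on $W^*$ and $W$. So $K$ is filtered by modules $A^*\otimes B$, with $A$ and $B$ polynomial of degree $p$. By (c) we have $H^{2p-1}(\GL_r,K)=0$. Thus our group surjects onto $\Ext^{2p-2}_{\GL_r}(W^{(1)},W^{(1)})$, which is nonzero by (b). This proves \eqref{nonzero}.
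\end{proof}

\begin{exa}
The moduli space of eight equally weighted points in $\PP^2$ is a Fano variety of dimension $8$. It satisfies Bott vanishing in characteristic $0$ and in every characteristic $p\geq7$, but not in characteristic $3$. Our results do not decide the cases $p=2$ and $p=5$.
\end{exa}

\section{Connection with Hall--Littlewood polynomials}\label{hl}
In this section $\kk$ has characteristic $0$. By Theorem \ref{mainThm} the dimensions $h^0(\Omega^j\otimes L)$ are Euler characteristics, and we can compute them by localization on the Grassmannian. The Hall--Littlewood polynomial of the rectangular partition $(k^r)$ is
\begin{equation}\label{HL}
P_{(k^r)}(x_1,\dots,x_n;t)=\sum_{|B|=r}\ \prod_{i\in B}x_i^k\prod_{i\in B,\ j\notin B}\frac{1-tx_j/x_i}{1-x_j/x_i}
\end{equation}
(see \cite{mac} III (2.2)). We write $[x^b]f$ for the coefficient of $x^b$ in $f$.

\begin{cor}\label{formula}
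Let $b$ be a generic weight of level $k$, and let $L_b$ be the descent of $\cL_b$ to $Y=\cM_{r,n}(b)$. Then
\[
\sum_{j\geq0}h^0(Y,\Omega^j_Y\otimes L_b)\,(-t)^j=\frac{[x^b]\,P_{(k^r)}(x_1,\dots,x_n;t)}{(1-t)^{n-1}} .
\]
\end{cor}
\begin{proof}
The fixed points of $\G_m^n$ on $\Gr$ are indexed by the $r$-element subsets $B$. At such a point the fibre of $\cO(k)$ has character $\prod_{i\in B}x_i^k$, and the cotangent space has weights $x_j/x_i$ for $i\in B$, $j\notin B$. By the Atiyah--Bott formula, \eqref{HL} is the character of $\sum_j(-t)^j\chi(\Gr,\Omega^j(k))$. By \eqref{updown}, its coefficient of $x^b$ is $\sum_j(-t)^j\chi(Y,\Lambda^j\cE\otimes L_b)$. By \eqref{euler} this equals
\[
(1-t)^{n-1}\sum_j(-t)^j\chi(Y,\Omega^j_Y\otimes L_b),
\]
and Theorem \ref{mainThm} allows us to replace $\chi$ by $h^0$.
\end{proof}

By Lemma \ref{lift} this covers all ample line bundles. For $b=(r,\dots,r)$ it computes the Hochschild cohomology, through Corollary \ref{polyvector}. It also has a purely combinatorial consequence. Suppose that $0<b_i<k$, that $\sum b_i=rk$, and that no nonempty proper subsum of the $b_i$ is divisible by $k$. Then $[x^b]P_{(k^r)}$ is divisible by $(1-t)^{n-1}$, and the quotient is a polynomial in $-t$ with nonnegative coefficients.

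\begin{exa}
Take $r=2$, $n=5$ and $b=(2,2,2,2,2)$, so that $Y$ is the quintic del Pezzo surface and $L_b=\omega_Y^{-1}$. There are six semistandard tableaux of shape $(5,5)$ and weight $b$. In Macdonald's tableau formula (\cite{mac} III (5.11$'$)) they contribute $(1-t)^4$ times
\[
1+t,\quad 1+t,\quad(1-t)^2,\quad1,\quad1,\quad1 .
\]
These add up to $6+t^2$. This agrees with the classical values $h^0(\omega_Y^{-1})=6$, $h^0(T_Y)=0$ and $h^0(\cO_Y)=1$.
\end{exa}

\end{document}
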